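\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\F{\mathbb{F}}
\def\V{\mathbb{V}} \def\O{\mathcal{O}}
\def\Sk{\mathfrak{S}} \def\Mk{\mathfrak{M}}
\def\Nk{\mathfrak{N}} \def\Bk{\mathfrak{B}}
\def\val{\operatorname{val}} \def\diag{\operatorname{diag}}
\def\GL{\mathrm{GL}} \def\sss{\mathrm{ss}}
\let\phi\varphi

\title{Reduction modulo $p$ of semi-stable representations:\\
an approach by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caruso and Lubicz that the
semisimplified reduction modulo $p$ of a semi-stable representation can
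be computed in polynomial time. The passage to characteristic $p$ is
linear algebra on truncated series, and needs no overconvergence
theorem. The running time involves a parameter attached to the basis of
the input. It is missing from the original bound, and we show that no
algorithm can avoid it.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Caruso et Lubicz sur
le calcul de la r\'eduction modulo $p$ des repr\'esentations
semi-stables, et corrigeons la d\'ependance de sa borne de complexit\'e
en la base choisie.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip\noindent\hrulefill\bigskip

Let $p$ be a prime and $k$ the field with $p^f$ elements. Put $W=W(k)$
and $K_0=W[1/p]$, with Frobenius $\sigma$. Let $K/K_0$ be totally
ramified of degree $e$, with absolute Galois group $G_K$. Valuations are
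normalized by $\val(p)=1$.

If $T$ is a stable lattice in a $\Q_p$-representation $V$ of $G_K$, the
semisimplification $\bar V^\sss$ of $T/pT$ depends only on $V$. A
semi-stable $V$ is described by a few matrices, those of its filtered
$(\phi,N)$-module, but these exhibit no lattice. Caruso and Lubicz
\cite{CL} gave an algorithm which nevertheless recovers $\bar V^\sss$
from them. We reprove their main theorem in the following form.

\begin{introtheo}\label{main}
Fix $p$. There is an algorithm which computes $\bar V^\sss$ for every
$K$ and every semi-stable representation $V$ of $G_K$. If $V$ has
dimension $d$ and Hodge--Tate weights in $\{0,\dots,r\}$, and its
filtered $(\phi,N)$-module is given in a basis of defect $c$, the number
of bit operations is polynomial in $d$, $e$, $f$, $r$ and $c$.
\end{introtheo}

Inputs and outputs are specified in \S\ref{io}. The \emph{defect}
(Definition \ref{defect}) measures how far the given basis is from an
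integral structure. The algorithm does not need to know it, and every
$V$ has a basis of defect at most $r$.

The bound announced in \cite[\S2.5]{CL} does not mention $c$. It relies
on an estimate, stated without proof in \cite[Remarque 1.9]{CL}, which
at $u=0$ says that $c$ is polynomially bounded. For every input
satisfying that estimate, Theorem \ref{main} gives the announced
complexity. For arbitrary bases we do not prove the announced bound,
because it is false for every algorithm, already when $K=\Q_p$, $d=4$
and $r=2$ (Proposition \ref{sharp}). This is the only correction we make
to the statement.

\medskip

As in \cite{CL}, the task is to find a Breuil--Kisin module of $V$
modulo $p$, after which an algorithm of Le Borgne \cite{LB} applies.
Caruso and Lubicz first compute a Frobenius matrix by randomized LU
decompositions. They then enlarge a lattice until it is stable, keeping
it free at every stage. This requires an algorithmic theory of modules
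over a varying family of power series rings, a ramified extension of
scalars, and a descent from that extension. An overconvergence theorem
finally brings the result back to $W[[u]]$.

Two observations replace these tools. First, the lattices need not be
kept free. We close a lattice of truncated series alternately under
Frobenius and under division by a power of $u$. A length count stops the
process, and the lattice at which it stops is automatically free.
Second, the result need not be brought back to $W[[u]]$, because its
reduction can be recognized directly.

\begin{introtheo}[Recognition on a disc]\label{introrec}
Let $\Mk$ be a Breuil--Kisin module of rank $d$ and height $\le r$,
where $r\ge1$, and put $h=der$. Suppose that, on the disc
$\val(u)\ge1/(4h)$, it has a basis in which the matrix of Frobenius is
bounded by $1$. Truncate this matrix after degree $2h$ and reduce it
modulo $p$. The result is a matrix of Frobenius on $(\Mk'/p\Mk')[1/u]$,
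for some Breuil--Kisin module $\Mk'$ isogenous to $\Mk$.
\end{introtheo}

The two substantial results that we quote, those of Kisin \cite{Ki} and
Le Borgne, are also quoted in \cite{CL}. No statement of \cite{CL} is
used, but several ideas are borrowed. Our starting lattice is, up to a
twist, that of Genestier and Lafforgue \cite{GL}, and Proposition
\ref{approx} is an effective comparison of the kind they establish.
Closing this lattice under Frobenius and working on a smaller disc are
ideas of \cite{CL}; our division by $u$ is a finite substitute for their
operator Max. Bergdall and Levin \cite[\S4]{BL} also start from a disc,
and descend by an infinite sequence of row operations. We leave the
given matrix unchanged and move the unknown lattice, in the manner of
Langton \cite{La} and Ribet \cite{Ri}. For two-dimensional crystalline
representations of $G_{\Q_p}$, there are other algorithms by Berger
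\cite{Be} and Rozensztajn \cite{Ro}.

\medskip

Section \ref{theory} constructs the starting lattice and proves Theorem
\ref{introrec}. Section \ref{algo} describes the algorithm and bounds
its cost, including the $p$-adic precision.

\section{Breuil--Kisin lattices: approximation and recognition}
\label{theory}

Fix a uniformizer $\pi$ of $K$, with minimal polynomial $E\in W[u]$. Let
$K_\infty$ be generated over $K$ by a compatible system of $p$-power
roots of $\pi$, and let $G_\infty$ be its absolute Galois group. Put
$\Sk=W[[u]]$, and let $\phi$ act on $K_0[[u]]$ by $\sigma$ and
$u\mapsto u^p$. On vectors and matrices, $\phi$ acts entrywise and
valuations are minima over the entries. A series is \emph{integral modulo
$u^j$} if its coefficients of degree $<j$ lie in $W$.

\subsection{The objects in coordinates}

\subsubsection{Functions on closed discs}\label{discs}

For rational $\nu>0$, let $R_\nu$ be the ring of series
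$g=\sum g_iu^i\in K_0[[u]]$ with $\val(g_i)+i\nu\to\infty$, and put
$\O=\bigcap_\nu R_\nu$. The ring $R_\nu$ is complete for the valuation
$v_\nu(g)=\min_i(\val(g_i)+i\nu)$, which is nondecreasing in $\nu$. One
has $v_\nu(\phi(g))=v_{p\nu}(g)$. A unit $g$ of $R_\nu$ satisfies
$v_\nu(g)=\val g(0)$, since $v_\nu(g^{\pm1})\le\pm\val g(0)$.

We shall use Weierstrass division. If $\Pi\in W[u]$ is monic and its
roots have valuation $\ge\nu$, each $g\in R_\nu$ is uniquely $q\Pi+g'$
with $q\in R_\nu$ and $g'$ a polynomial of degree $<\deg\Pi$. Moreover
$v_\nu(g')\ge v_\nu(g)$, and $q,g'\in\Sk$ if $g\in\Sk$.

\subsubsection{Filtered $(\phi,N)$-modules}\label{filt}

Let $V$ be semi-stable of dimension $d$, with Hodge--Tate weights
$r_1,\dots,r_d$ in $\{0,\dots,r\}$, where $r\ge1$. Let
$D=D_{\rm st}(V^\vee)$.\footnote{We follow the conventions of \cite{Ki}:
$\log\pi=0$, and $N$ acts on $B_{\rm st}$ as differentiation with respect
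to $\log[\underline\pi]$. For the opposite sign convention, replace $N$
by $-N$ throughout.} Choose a basis of $D$, and let $\Phi$ and $N$ be the
matrices of Frobenius and monodromy. Describe the filtration by
$F\in\GL_d(\O_K)$, whose columns of index $j$ with $r_j\ge i$ span
$\mathrm{Fil}^i(K\otimes_{K_0}D)$. As in \cite[\S2.2]{CL}, we take $\Phi$
and $N$ in $M_d(W)$. Admissibility gives
$\val\det\Phi=\sum r_j\le dr$.

The natural map $K_0[u]/E^r\to K[u]/(u-\pi)^r$ is an isomorphism. With
$\ell=\log(u/\pi)\in K[[u-\pi]]$, define $\Delta,\Gamma\in M_d(K_0[u])$
by
\[
\Delta=\diag(E^{r_1},\dots,E^{r_d}),\qquad
\Gamma\equiv F^{-1}\exp(-\ell N)\pmod{E^r},\qquad\deg\Gamma<er.
\]
Frobenius acts on $K_0[[u]]\otimes D=K_0[[u]]^d$ by
$\phi_D(x)=\Phi\,\phi(x)$.

\subsubsection{Breuil--Kisin lattices}

A \emph{Breuil--Kisin module of height $\le r$} is a finite free
$\Sk$-module with a $\phi$-semilinear endomorphism whose matrix $A$
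satisfies $E^rA^{-1}\in M_d(\Sk)$. Fontaine's contravariant functor
\cite{Fo} attaches to it a free $\Z_p$-representation $T(A)$ of
$G_\infty$, a group identified with the absolute Galois group of
$k((u))$. Modules that are \emph{isogenous}, that is, isomorphic over
$\Sk[1/p]$, have isomorphic $T(A)[1/p]$. Furthermore
$T(A)/p=\V(A\bmod p)$, where, for $B\in\GL_d(k((u)))$,
\[
\V(B)=\{\,x\in(k((u))^{\rm sep})^d :
(x_1^p,\dots,x_d^p)=(x_1,\dots,x_d)B\,\}.
\]

\begin{theo}[Kisin]\label{kisin}
There are $A\in M_d(\Sk)$ and $Y\in M_d(\O)$ such that:
\begin{enumerate}[(a)]
\item $E^rA^{-1}\in M_d(\Sk)$;
\item $Y(0)$ is invertible and $A\,\phi(Y)=Y\Phi$;
\item $Y\equiv G\Delta\Gamma\pmod{E^r}$ for some
$G\in\GL_d(K_0[u]/E^r)$;
\item $T(A)[1/p]\simeq V|_{G_\infty}$.
\end{enumerate}
\end{theo}

Here is the dictionary with \cite{Ki}. Put
$\lambda=\prod_{i\ge0}\phi^i(E/E(0))$, and identify
$\O[1/\lambda]\otimes D$ with $(\O[\ell_u,1/\lambda]\otimes D)^{N=0}$ by
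$x\mapsto\exp(-\ell_uN)x$. The module $\mathcal M(D)$ of
\cite[\S1.2]{Ki} then lies between $\O\otimes D$ and
$\O[1/\lambda]\otimes D$, and its completion at $\pi$ is spanned by the
columns of $\exp(\ell N)F\Delta^{-1}$. It descends to $\Sk$ by
\cite[1.3.8, 1.3.13]{Ki}. In a basis of the descent, $A$ is the matrix of
Frobenius and $Y$ is that of the inclusion
$\O\otimes D\subset\mathcal M(D)$. Statement (d) is
\cite[2.1.4, 2.1.5]{Ki}.

Call \emph{frame} any pair $(J^{-1}A\phi(J),J^{-1}Y)$, with
$J\in\GL_d(\Sk[1/p])$, whose first component lies in $M_d(\Sk)$. Since
$E$ is prime in $\Sk$ and $\Sk[1/p]^\times=p^\Z\Sk^\times$, every frame
$(A,Y)$ has
\begin{equation}\label{det}
\det A\in E^t\,\Sk^\times\quad\text{with } 0\le t\le dr.
\end{equation}
It satisfies (a), because $\Sk[1/p]\cap\Sk[1/E]=\Sk$, and it clearly
satisfies (b)--(d). Its \emph{Breuil--Kisin lattice} is
$\Mk=Y^{-1}\Sk^d\subset K_0[[u]]^d$. By (b), this lattice is stable under
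$\phi_D$, which acts on it with matrix $A$.

Semisimple $\F_p$-representations of $G_K$ and $G_\infty$ factor through
their tame quotients. These quotients coincide, as $K_\infty/K$ is
totally wildly ramified. By (d) and the Brauer--Nesbitt theorem,
\begin{equation}\label{galois}
\bar V^\sss\simeq\V(A\bmod p)^\sss\quad\text{for every frame }(A,Y).
\end{equation}

\begin{deftn}\label{defect}
The \emph{defect} of the chosen basis of $D$ is the least integer
$c\ge0$ such that some frame has $Y(0)$ and $p^cY(0)^{-1}$ in $M_d(W)$.
Equivalently, $W^d\subset\Mk/u\Mk\subset p^{-c}W^d$.
\end{deftn}

\subsection{From the filtration to an approximate lattice}\label{beta}

Let $n\ge e$ be an integer, and define $m\ge1$ by $ep^{m-1}\le n<ep^m$.
In this subsection, $R=R_{1/n}$ and $v=v_{1/n}$. Put
\[
Q=\prod_{0\le i<m}\phi^i(E)^r,\qquad
\Phi_i=\Phi\,\phi(\Phi)\cdots\phi^{i-1}(\Phi).
\]
The roots of $\phi^i(E)$ have valuation $1/(ep^i)$. Thus the factors of
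$Q$ are pairwise coprime in $K_0[u]$, the roots of $Q$ have valuation
$\ge1/n$, and $\deg Q<2rn$. We define, from the input alone,
\begin{equation}\label{defB}
\Bk=\{\,y\in\Sk^d:\phi^i(\Delta\Gamma\Phi_{m-i})\,y\equiv0
\bmod\phi^i(E)^r\ \text{ for }0\le i<m\,\}
\end{equation}
and $\beta=Q^{-1}\Phi_m\Bk\subset K_0[[u]]^d$.

To study $\beta$, fix a frame $(A,Y)$ as in Definition \ref{defect}.
Define $A_i$ in the same way as $\Phi_i$, and put $U=\phi^m(Y)$.
Iterating (b) gives $A_i\phi^i(Y)=Y\Phi_i$, hence
\[
A_mU=Y\Phi_m=A_i\,\phi^i(Y\Phi_{m-i})\qquad(0\le i<m).
\]
By \eqref{det}, $A_i$ is invertible over $K_0[u]/\phi^i(E)^r$. So (c)
yields
\begin{equation}\label{descB}
\Bk=\{\,y\in\Sk^d:A_mUy\equiv0\bmod Q\,\},\qquad
Y\beta=Q^{-1}A_mU\,\Bk.
\end{equation}
The next lemma bounds $U$ independently of $n$. It is a quantitative form
of Dwork's trick; compare \cite[1.2.6]{Ki}.

\begin{lemma}\label{dwork}
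One has $U\in\GL_d(R)$, with $v(U)\ge-er^2$ and
$v(U^{-1})\ge-c-(d-1)er^2$.
\end{lemma}

\begin{proof}
Put $Y_1=Y\,Y(0)^{-1}$. From $Y=A_j\phi^j(Y)\Phi_j^{-1}$ we get
\begin{equation}\label{congY}
Y_1\equiv A_j\,A_j(0)^{-1}\pmod{u^{p^j}},
\end{equation}
so $p^{rj}Y_1$ is integral modulo $u^{p^j}$, by (a). For $i\ge1$, take
$j=1+\lfloor\log_2i\rfloor\le2\sqrt i$. The coefficient of $u^i$ in
$Y_1$ has valuation at least $-2r\sqrt i\ge-er^2-i/e$. Hence
$v_\nu(Y_1)\ge-er^2$ for $\nu=p^m/n$, because $\nu>1/e$.

The same inequality $\nu>1/e$ gives $v_\nu(E/E(0)-1)>0$. By \eqref{det},
the series $\alpha=\det A/\det A(0)$ therefore has $v_\nu(\alpha-1)>0$.
By \eqref{congY}, $\det Y_1=\prod_{j\ge0}\phi^j(\alpha)$, so
$v_\nu(\det Y_1-1)>0$. Cramer's rule shows that $Y_1\in\GL_d(R_\nu)$ and
$v_\nu(Y_1^{-1})\ge-(d-1)er^2$. The lemma follows, since
$U=\phi^m(Y_1Y(0))$ and $v\circ\phi^m=v_\nu$.
\end{proof}

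\begin{prop}\label{basis}
The $\Sk$-module $\beta$ is free of rank $d$. If the columns of $X$ are a
basis, then $YX\in\GL_d(R)$, and $B=X^{-1}\Phi\,\phi(X)$ lies in $M_d(R)$
with $v(B)\ge-3r$.
\end{prop}

\begin{proof}
The quotient $\Sk^d/\Bk$ has no $p$-torsion, so $\Bk/p\Bk$ embeds in
$k[[u]]^d$. By Nakayama's lemma, $\Bk$ has $d$ generators. They form a
basis, because $\Bk\supset Q\Sk^d$. Thus $X=Q^{-1}\Phi_mZ$, with $Z$ and
$QZ^{-1}$ in $M_d(\Sk)$.

Division by $Q$ and \eqref{descB} show that the $R$-span of $\Bk$ is
$\{y\in R^d:A_mUy\in QR^d\}$. The matrix $Q^{-1}A_mU$ maps this module
onto $R^d$, since $U^{-1}QA_m^{-1}\in M_d(R)$. So $YX\in\GL_d(R)$, and
$B=(YX)^{-1}A\,\phi(YX)\in M_d(R)$. Finally,
\[
\phi(Q)\,B=QZ^{-1}\phi^m(\Phi)\,\phi(Z)\in M_d(\Sk),
\]
and $\phi(Q)$ divides $Q\,\phi^m(E)^r$ in $W[u]$. As $v(Q)\le2r$ and
$v(\phi^m(E))\le1$, we obtain $v(B)\ge-3r$.
\end{proof}

\begin{prop}\label{approx}
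Put $C_0=c+der^2+4r+2$. There is a Breuil--Kisin lattice $\Mk$ such that
\[
p^{C_0}\Mk\subset\beta\subset\Mk\quad\text{modulo }u^nK_0[[u]]^d.
\]
\end{prop}

\begin{proof}
Let $U_\pm$ be the remainder of $U^{\pm1}$ on division by $u^nQ$. Its
degree is less than $(2r+1)n$. By Lemma \ref{dwork}, $p^{b_\pm}U_\pm$ has
entries in $W[u]$, where
\[
b_+=er^2+2r+1,\qquad b_-=c+(d-1)er^2+2r+1.
\]
We use \eqref{descB} twice. If $y\in\Bk$, then $p^{b_+}A_mU_+y$ lies in
$\Sk^d$ and is divisible by $Q$. Its quotient by $Q$ is congruent to
$p^{b_+}Q^{-1}A_mUy$ modulo $u^n$. So $Y\beta\subset p^{-b_+}\Sk^d$
modulo $u^n$.

Conversely, let $z\in\Sk^d$ and put $y=p^{b_-}U_-QA_m^{-1}z\in\Sk^d$.
Then $A_mUy\equiv p^{b_-}Qz$ modulo $u^nQ$. So $y\in\Bk$, and
$p^{b_-}z\in Y\beta$ modulo $u^n$. Take $\Mk=p^{-b_+}Y^{-1}\Sk^d$.
\end{proof}

\subsection{Recognizing the reduction on a disc}

From now on, $h=der$. For a matrix $M$ which is integral modulo
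$u^{2h+1}$, write $[M]\in M_d(k[u])$ for the reduction modulo $p$ of its
terms of degree $\le2h$. The following is Theorem \ref{introrec} in
matrix form. The defect plays no part in it, which is why the algorithm
will not need to know $c$.

\begin{theo}\label{rec}
Let $A$ be the matrix of a Breuil--Kisin module of rank $d$ and height
$\le r$, and let $\nu=1/(4h)$. Let $P\in\GL_d(R_\nu)$ be such that
$A'=P^{-1}A\,\phi(P)$ satisfies $v_\nu(A')\ge0$. Then $[A']$ is defined,
and its determinant has $u$-adic valuation at most $h$. After replacing
$A$ by the matrix of an isogenous Breuil--Kisin module, there is
$\tilde P\in\GL_d(k((u)))$ such that
\begin{equation}\label{modp}
\tilde P\,[A']=(A\bmod p)\,\phi(\tilde P).
\end{equation}
\end{theo}

\begin{proof}
By \eqref{det}, $\det A'=E^t\varepsilon$, with $et\le h$,
$\varepsilon\in R_\nu^\times$ and $\varepsilon(0)\in W^\times$. So
$v_\nu(\varepsilon)=0$. Any series with $v_\nu\ge0$ is integral modulo
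$u^{4h}$. Hence $[A']$ is defined, and $\det[A']$ has $u$-adic valuation
$et$. Cramer's rule gives
\[
u^h[A']^{-1}\in M_d(k[[u]]),\qquad v_\nu(A'^{-1})\ge-h\nu.
\]

An isogeny $J$ replaces $(A,P)$ by $(J^{-1}A\phi(J),J^{-1}P)$ and leaves
$A'$ unchanged. A scalar $J$ makes $P$ integral modulo $u^{h+1}$. Among
all isogenies which achieve this, choose one for which the nonnegative
integer $\val\det P(0)$ is least.

\smallskip\emph{The matrix $P=\sum P_iu^i$ is integral modulo
$u^{2h+1}$.} From $P=A\,\phi(P)A'^{-1}$ we get
\[
v_\nu(P)\ge v_{p\nu}(P)-h\nu\ge v_{2\nu}(P)-h\nu.
\]
If the minimum defining $v_{2\nu}(P)$ is attained at $j$, this reads
\[
\val P_i-\val P_j\ge(2j-h-i)\,\nu\qquad\text{for all }i.
\]
Taking $i=j$ gives $j\le h$, so $P_j$ is integral. For $i\le2h$ the right
side exceeds $-1$, so $P_i$ is integral too.

\smallskip\emph{Equation \eqref{modp} has a solution
$\tilde P\equiv[P]\pmod{u^{h+1}}$.} This is a standard contraction
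argument; compare \cite{Ca}. Consider the continuous additive map
$\Theta(M)=(A\bmod p)\,\phi(M)\,[A']^{-1}$ on $M_d(k((u)))$. Reducing
$PA'=A\phi(P)$ modulo $(p,u^{2h+1})$ shows that $\Theta([P])\equiv[P]$
modulo $u^{h+1}$. For $i>h$, the map $\Theta$ sends $u^iM_d(k[[u]])$ into
$u^{i+1}M_d(k[[u]])$, as $pi-h>i$. So the iterates of $[P]$ converge to a
fixed point $\tilde P$ with the required congruence.

\smallskip\emph{The matrix $\tilde P$ is invertible over $k((u))$.}
Suppose it has rank $d'<d$. Its column space meets $k[[u]]^d$ in a direct
summand. After a change of basis in $\GL_d(\Sk)$, we may thus assume that
the last $d-d'$ rows of $\tilde P$ vanish. By \eqref{modp} the column
space is stable under Frobenius, so the lower left $(d-d')\times d'$
block of $A$ is divisible by $p$. The last $d-d'$ rows of $P$ vanish
modulo $(p,u^{h+1})$. Take $J=\diag(1,\dots,1,p,\dots,p)$, with $d'$
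entries equal to $1$. Then $J^{-1}A\phi(J)\in M_d(\Sk)$, and $J^{-1}P$ is
integral modulo $u^{h+1}$. This lowers $\val\det P(0)$, a contradiction.
\end{proof}

\section{Computing the semisimplified reduction}\label{algo}

Write $D_j=(K_0[u]/u^j)^d$, with the operator induced by $\phi_D$. The
algorithm runs in rounds, indexed by $C=1,2,4,\dots$. Each round uses
\[
s=8h(C+3r),\qquad n=(Cds+2)\,s.
\]

\emph{Step 1}: Compute the image $\Lambda_0$ of $\beta$ in $D_n$.

\smallskip\emph{Step 2}: Try to enlarge it to a free stable lattice in
$D_s$. If this fails, start the next round.

\smallskip\emph{Step 3}: Reduce the Frobenius matrix of that lattice
modulo $p$, and deduce $\bar V^\sss$.

\subsection{Input and output}\label{io}

The input consists of $k$, $E$ and the data $(\Phi,N,(r_j),F)$ of
\S\ref{filt}, assumed admissible. Weights in any other interval of length
$r$ are brought to this case by a Tate twist. The algorithm reads the
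$p$-adic entries to a finite precision, fixed at the start of each round.
The ring $W/p^j$ is represented by lifting a polynomial which defines
$k$, and $\sigma$ is computed by Hensel's lemma.

The output is the list of simple factors of $\bar V^\sss$. As in
\cite[\S2.1]{CL}, each is described by a power of a fundamental character
of tame inertia, together with the action of a Frobenius element.

\subsection{Step 1: The starting lattice}

We solve the linear congruences \eqref{defB} in $(W[u]/Q)^d$. The
solutions, together with $Q\Sk^d$, generate $\Bk$. Multiplying by
$Q^{-1}\Phi_m$ and truncating modulo $u^n$ gives $\Lambda_0$. The
precision required is determined in \S\ref{precision}.

\subsection{Step 2: Frobenius and division by $u$}

For $0\le i\le Cds$, define a finitely generated $\Sk$-module by
\begin{equation}\label{iter}
\Lambda_{i+1}=\{\,x\in D_{n-(i+1)s}:
u^sx\in\Lambda_i+\Sk\,\phi_D(\Lambda_i)\,\},
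\end{equation}
where $u^sx$ is viewed in $D_{n-is}$. Let $\bar\Lambda_i$ be the image of
$\Lambda_i$ in $D_s$. By construction,
\begin{equation}\label{incr}
\bar\Lambda_i+\phi_D(\bar\Lambda_i)\subset\bar\Lambda_{i+1}.
\end{equation}
We say that the round \emph{succeeds} if, for some $i\le Cds$,
\begin{equation}\label{test}
\bar\Lambda_i=\bar\Lambda_{i+1}\subset p^{-C}\bar\Lambda_0.
\end{equation}
We then put $\Nk=\bar\Lambda_i$, which is stable under $\phi_D$ by
\eqref{incr}.

\begin{lemma}\label{stop}
Every round with $C\ge C_0$ succeeds.
\end{lemma}

\begin{proof}
Take $\Mk$ as in Proposition \ref{approx}. It is stable under $\phi_D$,
and is spanned over $\Sk$ by a basis of $K_0[[u]]^d$. In that basis one
sees that $u^sx\in\Mk$ modulo $u^j$ implies $x\in\Mk$ modulo $u^{j-s}$.
By induction, each $\Lambda_i$ lies in the image of $\Mk$. If $\bar\Mk$
is the image of $\Mk$ in $D_s$, then
\[
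p^C\bar\Mk\subset\bar\Lambda_0\subset\bar\Lambda_1\subset\dots
\subset\bar\Lambda_{Cds+1}\subset\bar\Mk\subset p^{-C}\bar\Lambda_0.
\]
The $W$-module $\bar\Mk/p^C\bar\Mk$ has length $Cds$, so two consecutive
$\bar\Lambda_i$ are equal.
\end{proof}

\begin{lemma}\label{free}
In any successful round, $\Nk$ is free of rank $d$ over $W[u]/u^s$. More
precisely, let $\Nk(0)\subset K_0^d$ be its lattice of constant terms.
Any lift to $\Nk$ of a $W$-basis of $\Nk(0)$ is a basis of $\Nk$.
\end{lemma}

\begin{proof}
Such a lift $x_1,\dots,x_d$ is a basis of $D_s$ over $K_0[u]/u^s$, so it
suffices to show that it generates $\Nk$. Let $x\in\Nk$ have lowest term
$u^jw$, with $j<s$. Lift $x$ to an element $u^jx'$ of $\Lambda_i$, so
that $x'(0)=w$. Then $u^sx'\in\Lambda_i$, so the class of $x'$ lies in
$\Lambda_{i+1}$. By \eqref{test}, $w\in\Nk(0)$. Subtracting from $x$ a
$W$-linear combination of $u^jx_1,\dots,u^jx_d$ therefore raises $j$.
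After at most $s$ subtractions we reach $0$.
\end{proof}

\subsection{Step 3: Passage to characteristic $p$}

Let the columns of $X'$ be a basis of $\Nk$, and let
$A_\Nk=X'^{-1}\Phi\,\phi(X')\in M_d(W[u]/u^s)$.

\begin{prop}\label{correct}
In any successful round, $\det[A_\Nk]$ has $u$-adic valuation at most
$h$, and $\bar V^\sss\simeq\V([A_\Nk])^\sss$.
\end{prop}

\begin{proof}
Take $(A,Y)$, $X$ and $B$ as in Proposition \ref{basis}, and put
$\mu=1/(8h)\ge1/n$. Let $J$ and $J'$ be the matrices of degree $<s$
representing $X^{-1}X'$ and its inverse modulo $u^s$. Since
$\bar\Lambda_0\subset\Nk\subset p^{-C}\bar\Lambda_0$, both $p^CJ$ and
$J'$ lie in $M_d(W[u])$. Hence $v_\mu(J'J-1)\ge s\mu-C>0$. It follows
that $J\in\GL_d(R_\mu)$ and $v_\mu(J^{-1})\ge0$.

Put $P=YXJ\in\GL_d(R_\mu)$ and
$A'=P^{-1}A\,\phi(P)=J^{-1}B\,\phi(J)$. Then
\[
v_\mu(A')\ge-3r-C=-s\mu,\qquad A'\equiv A_\Nk\pmod{u^s}.
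\]
The coefficient of $u^j$ in $A'$ is thus integral for $j<s$, and has
valuation at least $-(s+j)\mu\ge-2j\mu$ for $j\ge s$. So
$v_{2\mu}(A')\ge0$, and Theorem \ref{rec} applies, with
$[A']=[A_\Nk]$. For the frame it provides, $x\mapsto x\tilde P$ is an
isomorphism from $\V(A\bmod p)$ to $\V([A_\Nk])$. We conclude by
\eqref{galois}.
\end{proof}

The algorithm ends, as does that of \cite{CL}, with a call to the
following result.

\begin{theo}[Le Borgne {\cite[Chapter III]{LB}}]\label{leborgne}
Fix $p$. Given $M\in M_d(k[u])$ of degree at most $2h$, whose determinant
has $u$-adic valuation at most $h$, one can compute $\V(M)^\sss$ in time
polynomial in $d$, $f$ and $h$.
\end{theo}

\subsection{Running time}

\subsubsection{Finite precision suffices}\label{precision}

\begin{lemma}\label{cost}
One round, including the computation of $[A_\Nk]$ if it succeeds, can be
carried out deterministically in time polynomial in $d,e,f,r,C$ and
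$\log p$. It needs the input to a precision polynomial in $d,e,r,C$.
\end{lemma}

\begin{proof}
The integers $s$, $n$ and $m\le n$ are polynomially bounded. So are
\[
a=n+(d+1)rm,\qquad b=er^2+2r+(d+2)rm.
\]

\emph{The recursion.} Let $L_j=(W[u]/u^j)^d$. We have
$\beta\supset\Phi_m\Sk^d\supset p^{drm}\Sk^d$. Also
$Q^{-1}\in p^{-rm}W[[u/p]]$, since each $\phi^i(E)/p$ is a unit of
$W[[u/p]]$. As $\Phi$ is integral, induction on $i$ gives
\begin{equation}\label{box}
p^{drm}L_{n-is}\subset\Lambda_i\subset p^{-n-rm}L_{n-is}.
\end{equation}
Both bounds are stable under $\Sk$ and $\phi_D$. Thus $\Lambda_i$ is
represented \emph{exactly} by a subgroup of $(\Z/p^a)^{fd(n-is)}$. The
operations in \eqref{iter} and \eqref{test} are sums, images, preimages
and comparisons of such subgroups. Elimination over $\Z/p^a$, with pivots
of least valuation, performs each in polynomial time and keeps the number
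of generators at most $fdn$.

\emph{The starting lattice.} By the same bounds, $\Lambda_0$ is
determined by $\Bk$ modulo $(Q,p^a)$. Consider the isomorphism
\[
\Omega:(K_0[u]/Q)^d\to\prod_{i<m}\big(K_0[u]/\phi^i(E)^r\big)^d,\qquad
y\mapsto\big(\phi^i(\Gamma\Phi_{m-i})\,y\big)_i.
\]
The matrices of $p^b\Omega$ and $p^b\Omega^{-1}$ in the monomial bases
are integral. Indeed, denominators have four sources.
\begin{itemize}
\item The matrices
$\exp(\pm\ell N)=\sum_{j<r}\binom{\pm N}{j}(u/\pi-1)^j$, multiplied by
$p^{2r}$, have entries in $\O_K[u]/(u-\pi)^r$.
\item The cokernel of $W[u]/E^r\to\O_K[u]/(u-\pi)^r$ is killed by
$p^{er^2}$. On the $j$-th graded piece this map is multiplication by
$E'(\pi)^j$, and $\val E'(\pi)\le\val(e)+1\le e$.
\item The matrices $p^{drm}\Phi_{m-i}^{-1}$ are integral.
\item For $i<j$, the element $\phi^j(E)$ is $p$ times a unit in the
discrete valuation ring $W[u]/\phi^i(E)$. Hence
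$p^{2r}\in(\phi^i(E)^r,\phi^j(E)^r)$, and $p^{2rm}$ clears the
denominators in the Chinese remainder theorem.
\end{itemize}
Let $\rho$ reduce the coordinate of index $(i,j)$ modulo
$\phi^i(E)^{r-r_j}$. It maps integral vectors onto integral vectors, and
$\Bk/Q\Sk^d$ is the set of integral $y$ with $\rho\Omega y=0$. If $y$ is
integral and $\rho\Omega y\equiv0\pmod{p^{a+b}}$, then
$\rho\Omega y=\rho\Omega y'$ for some $y'\equiv0\pmod{p^a}$. Consequently
$\Bk$ modulo $(Q,p^a)$ is the reduction of the solution group of the
finite linear system
\[
p^b\rho\Omega\,y\equiv0\pmod{p^{a+2b}}.
\]

\emph{The final matrix.} By \eqref{box} and Lemma \ref{free}, elimination
on constant terms gives a basis $X'$ whose coefficients have finite
$p$-adic expansions of polynomial length. Both $p^{n+rm}X'$ and
$p^{drm}X'^{-1}$ are integral modulo $u^s$.

Thus $\Omega$, $Q^{-1}\Phi_m\bmod u^n$ and $A_\Nk$ are obtained by
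polynomially many sums, products and inversions of matrices of polynomial
size. All these matrices, inverses included, have denominators of
polynomially bounded valuation. A polynomial working precision therefore
gives them to the accuracy required above.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

By Lemma \ref{stop}, the first successful round has
$C<2C_0=2(c+der^2+4r+2)$. By Lemma \ref{cost}, the rounds up to that one
take polynomial time. By Proposition \ref{correct} and Theorem
\ref{leborgne}, Step 3 then returns $\bar V^\sss$ in polynomial time.
\qed

\subsubsection{The role of the defect}

Every $V$ has an input of defect at most $r$. To see this, let $\Mk$ be
the Breuil--Kisin lattice of a $G_K$-stable lattice of $V$. Liu
\cite[\S2]{Li} proves that $L=\phi_D(\Mk/u\Mk)$ is stable under Frobenius
and monodromy. The height condition gives
$L\subset\Mk/u\Mk\subset p^{-r}L$, so any basis of $L$ will do. On such
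inputs the running time is polynomial in $d,e,f,r$ alone. On arbitrary
inputs it cannot be.

\begin{prop}\label{sharp}
Let $p\ge5$, $K=\Q_p$, $d=4$ and $r=2$. For each $j\ge1$ there are two
admissible inputs which are congruent modulo $p^j$, have defect at most
$j+O(1)$, and have different $\bar V^\sss$. Hence no algorithm has a
running time, or a required precision, bounded in terms of $K$, $d$ and
$r$ alone.
\end{prop}

\begin{proof}
In the basis $x_1,\dots,x_4$, take $N=0$, $\Phi=\diag(p,-p,2p,-2p)$ and
weights $(2,2,0,0)$. Let the columns of $F$ be
\[
(x_1+p^jx_3,\ x_2+p^jx_4,\ x_3,\ x_4)\quad\text{or}\quad
(x_1+p^jx_4,\ x_2+p^jx_3,\ x_3,\ x_4).
\]
Both matrices are congruent to the identity modulo $p^j$. In the basis
$(x_1,x_2,p^jx_3,p^jx_4)$ the two filtered modules do not depend on $j$,
which bounds the defects.

Each module is a direct sum of two planes with weights $0,2$ and slopes
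$1,1$. In each plane $\mathrm{Fil}^2$ is not an eigenline, so the plane
is admissible. Frobenius has determinant $2p^2$ on both planes of the
first module, and $-2p^2$ on both planes of the second.

In any of these planes, let $x$ span $\mathrm{Fil}^2$ and put
$y=p^{-2}\phi_D(x)$. Then $\phi_D(y)\in\mp2x+p\Z_py$, so $x$ and $y$ span
a strongly divisible lattice. Its reduction is a simple
Fontaine--Laffaille module, because $\phi_D$ is nilpotent on it and
$p^{-2}\phi_D$ moves the line of $x$. For weights in $\{0,\dots,p-2\}$,
simple modules give irreducible representations \cite{FL}. So each
$\bar V^\sss$ is a sum of two irreducible planes. Their determinants in
the first case differ from those in the second by the unramified
quadratic character.
\end{proof}

\end{document}
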